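\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}^{+\,2}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A characterization of products of two positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
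\keywords{products of positive operators; functional calculus;
  completely bounded maps; generalized scalar operators; injective
  von Neumann algebras}
\subjclass[2020]{47A68, 47A60, 46L07}

\begin{abstract}
  A Hilbert space operator $T$ is shown to be the product of two
  positive contractions if and only if
  $\|p(T)\|\le \sup_{0<x\le 1}\|p(x)\|/\sqrt{x}$ for every matrix
  polynomial $p$ vanishing at $0$.  Allowing a constant in this
  inequality describes, up to scaling, the class $\LL$ of all products
  of two positive operators, and gives the least possible norms of the
  factors.  There is an equivalent resolvent condition.  If only
  scalar polynomials are used, the weight $x^{1/2}$ is necessary, the
  weight $x^{1/4}$ is sufficient, and neither can be improved.  For
  operators of finite multiplicity the gap closes, and the best
  constant is found.  The factors cannot always be chosen in the von
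  Neumann algebra generated by $T$.
\end{abstract}

\maketitle

\section{Introduction}

The problem considered here is to decide, from a bounded Hilbert space
operator $T$ alone, whether $T=AB$ with $A$ and $B$ bounded and
positive.  Following Contino, Dritschel, Maestripieri and
Marcantognini~\cite{CDMM}, the set of such products is written $\LL$.
A matrix belongs to $\LL$ exactly when it is similar to a positive
matrix~\cite{Wu}.  It is shown in \cite{CDMM} that in infinite
dimensions none of similarity, quasi-similarity and quasi-affinity to
a positive operator describes the class.  The criteria found there for
all of $\LL$ call for at least one of the factors to be produced.  For
instance, $T\in\LL$ if and only if $TT^*\le XT^*$ for some $X\ge0$
(\cite[Theorem~4.5]{CDMM}; see Barkaoui and Hassi~\cite{BH} for
unbounded operators).  As for products of two positive contractions,
Li and Tsai~\cite{LT} determined those which are quadratic operators,
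and Li, Pelejo and Wang~\cite{LPW} reduced the finite dimensional case
to the solvability of matrix inequalities.

The principal spectral result of \cite{CDMM}, Theorem~5.4 of that
paper, says that every $T\in\LL$ is a generalized scalar operator with
a $C^2$ functional calculus.  At the end of its Section~8, the authors
ask whether $\LL$ can be characterized in such terms.  The present
paper sharpens that theorem to an optimal form, in which it has a
converse.  Scale $T$ so that its spectral radius is at most $1$.  Then
$T=AB$ with $0\le A,B\le c$ if and only if
\begin{equation}
  \label{eq:main}
  \|p(T)\|\le c\sup_{0<x\le1}\frac{\|p(x)\|}{\sqrt x}
\end{equation}
for all matrix polynomials $p$ with $p(0)=0$.  This is also equivalent,
with the same $c$, to an integral estimate for the resolvent
(Theorem~\ref{thm:main}).  The models for these two conditions are
Paulsen's theorem on similarity to a contraction~\cite{Pa84}, and the
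criteria of van Casteren~\cite{vC} and Naboko~\cite{Na} for similarity
to a selfadjoint operator.

One would prefer to test \eqref{eq:main} on scalar polynomials only.
As with similarity to a contraction~\cite{Pi97}, this is not possible.
In fact, there are two quasi-similar, compact, generalized scalar
operators with non-negative spectrum for which the norms of $f(T)$
agree for every smooth $f$, and only one of which is in $\LL$.  So the
question of \cite{CDMM} has a positive answer for the matrix valued
calculus and a negative one for the scalar calculus.  The loss can be
measured exactly.  The scalar inequality becomes sufficient when
$\sqrt x$ is replaced by $x^{1/4}$, and no essentially smaller weight
will do.

For cyclic operators, and more generally for those of finite
multiplicity, the scalar form of \eqref{eq:main} does characterize
$\LL$.  The closest earlier result is a theorem of
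Tselishchev~\cite{Ts}, that $\|u\|_{\cb}\le2\|u\|$ for a map $u$ on
$\ell^\infty_n$ sending each basis vector to a rank one operator.  His
averaging argument is adapted here to a spectrum which need not be
discrete.  The constant obtained is shown to be the best possible for
every multiplicity, which also settles two questions raised
in~\cite{Ts}.

Section~\ref{sec:prelim} recalls the factorization theorem for
completely bounded maps, which is the main tool.  The characterization
is proved in Section~\ref{sec:main}, and is applied to the functional
calculus and to roots in Section~\ref{sec:calculus}.  Scalar
conditions are treated in Section~\ref{sec:scalar}, and finite
multiplicity in Section~\ref{sec:mult}.  In Section~\ref{sec:vN}, a
theorem of Haagerup~\cite{Ha} is used to show that no choice of the
factors respects unitary equivalence.  The last section describes the
compact operators in $\LL$.

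\section{Preliminaries}
\label{sec:prelim}

Hilbert spaces are complex, and need not be separable.  The bounded
operators from $\HH$ to $\KK$ are written $L(\HH,\KK)$, or $L(\HH)$ if
$\KK=\HH$.  The spectrum and spectral radius of $T$ are $\sigma(T)$
and $r(T)$, and $\sigma(T)\ge0$ stands for
$\sigma(T)\subseteq[0,\infty)$.  The trace norm and the
Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$.  Set
\[
  \kappa(T):=\inf\{c\ge0: T=AB,\ 0\le A\le c,\ 0\le B\le c\},
\]
so that $T\in\LL$ if and only if $\kappa(T)<\infty$.  Equivalently,
$\kappa(T)^2$ is the infimum of $\|A\|\|B\|$ over all factorizations
into positive operators.  Since $\kappa(sT)=s^{1/2}\kappa(T)$ for
$s>0$, nothing is lost by assuming that $r(T)\le1$.

Let $I=(0,1]$, and let $\Pi_n$ be the space of polynomials
$p(x)=\sum_{j\ge1}p_jx^j$ with coefficients in the $n\times n$
matrices $M_n$ and no constant term.  Put
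$p(T)=\sum_jp_j\otimes T^j$.  For $0<\alpha<1$ and a scalar or matrix
function $f$ on $I$, write
\[
  [f]_\alpha:=\sup_{x\in I}x^{-\alpha}\|f(x)\|.
\]
The scalar Borel functions with $[f]_\alpha<\infty$ form an algebra
$\mathcal B_\alpha$.  Functions on $I$ are given the value $0$ at the
origin.  By the Weierstrass theorem,
$x^{-\alpha}\Pi_1=x^{1-\alpha}\C[x]$ is dense in $C_0(I)$.  Hence the
closure of $\Pi_1$ in $\mathcal B_\alpha$ is $x^\alpha C_0(I)$.

\begin{Def}
  For $T\in L(\HH)$, let $\beta_\alpha(T)$ be the least
  $c\in[0,\infty]$ such that $\|p(T)\|\le c[p]_\alpha$ for all
  $p\in\Pi_1$.  Let $\beta_\alpha^{\cb}(T)$ be the least $c$ for which
  this holds for all $n$ and all $p\in\Pi_n$.
\end{Def}

If $\beta_\alpha(T)<\infty$, then $T$ is power bounded, and so
$r(T)\le1$.

\begin{lem}
  \label{lem:measures}
  Suppose that $c=\beta_\alpha(T)<\infty$.  For $h,h'\in\HH$ there is a
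  unique complex Borel measure $\mu_{h,h'}$ on $I$ such that
  \begin{equation}
    \label{eq:measures}
    \ip{f(T)h}{h'}=\int_I x^{-\alpha}f\,d\mu_{h,h'}
  \end{equation}
  for all $f\in\Pi_1$, and $\|\mu_{h,h'}\|\le c\|h\|\|h'\|$.  The same
  formula defines an algebra homomorphism $f\mapsto f(T)$ on
  $\mathcal B_\alpha$, with $\|f(T)\|\le c[f]_\alpha$ and
  $\mu_{f(T)h,h'}=f\mu_{h,h'}$.
\end{lem}

\begin{proof}
  The first statement follows from the Riesz representation theorem
  and the density of $x^{-\alpha}\Pi_1$ in $C_0(I)$.  By uniqueness,
  $\mu_{h,h'}$ is sesquilinear in $(h,h')$ and
  $\mu_{h,p(T)^*h'}=p\mu_{h,h'}$ for $p\in\Pi_1$.  So for
  $f\in\mathcal B_\alpha$, \eqref{eq:measures} defines an operator of
  norm at most $c[f]_\alpha$, and
  \[
    \ip{p(T)f(T)h}{h'}=\ip{f(T)h}{p(T)^*h'}
    =\int_Ix^{-\alpha}pf\,d\mu_{h,h'},\qquad p\in\Pi_1.
  \]
  Uniqueness now gives $\mu_{f(T)h,h'}=f\mu_{h,h'}$, and
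  multiplicativity follows.
\end{proof}

A linear map $\Phi$ from a subspace of a $C^*$-algebra into $L(\HH)$ is
\emph{completely bounded} if
$\|\Phi\|_{\cb}:=\sup_n\|\mathrm{id}_{M_n}\otimes\Phi\|$ is finite.
For the next result, see \cite[Theorems~8.2 and~8.4]{Pa}.

\begin{thm}[Haagerup--Paulsen--Wittstock]
  \label{thm:HPW}
  Let $\Phi$ be a completely bounded map from a subspace of a unital
  $C^*$-algebra $\mathcal A$ into $L(\HH)$.  There exist a unital
  $*$-representation $\pi:\mathcal A\to L(\KK)$ and
  $V,W\in L(\HH,\KK)$ such that $\Phi=V^*\pi(\cdot)W$ and
  $\|V\|^2=\|W\|^2=\|\Phi\|_{\cb}$.
\end{thm}

Matrix norms will be computed as follows.  Given $\xi,\eta\in\HH^d$,
let $Y,X\in L(\C^d,\HH)$ have columns $\xi_j$ and $\eta_i$,
respectively.  Then $\|Y\|_2=\|\xi\|$, $\|X\|_2=\|\eta\|$, and
$\ip{(G\otimes R)\xi}{\eta}=\tr(G^{t}X^*RY)$ for $G\in M_d$ and
$R\in L(\HH)$.  Therefore
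\begin{equation}
  \label{eq:trace}
  \max_{\|G\|\le1}|\ip{(G\otimes R)\xi}{\eta}|=\|X^*RY\|_1.
\end{equation}
In particular, if $u:\ell^\infty_n\to L(\HH)$ is given by
$u(g)=\sum_jg_ju_j$, then
\begin{equation}
  \label{eq:u}
  \|u\|=\sup_{\|h\|,\|h'\|\le1}\sum_j|\ip{u_jh}{h'}|,\qquad
  \|u\|_{\cb}=\sup_{\|X\|_2,\|Y\|_2\le1}\sum_j\|X^*u_jY\|_1,
\end{equation}
where in the second supremum $d$ is arbitrary.

\section{A characterization of $\LL$}
\label{sec:main}

The first step is to put a factorization into a symmetric form.

\begin{lem}
  \label{lem:triple}
  Let $T=AB$ with $0\le A,B\le c$.  The von Neumann algebra generated
  by $A$ and $B$ contains operators $V$, $W$, $S$ with
  $\|V\|^2,\|W\|^2\le c$ and
  \begin{equation}
    \label{eq:triple}
    WV^*=S\ge0,\qquad T=V^*SW.
  \end{equation}
  Conversely, if $V,W\in L(\HH,\KK)$ and $S\in L(\KK)$ satisfy
  \eqref{eq:triple}, then $T=(V^*V)(W^*W)$.  In this case
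  $\sigma(T)\cup\{0\}=\sigma(S^2)\cup\{0\}$, and for $j\ge1$ and
  $\lambda\notin\sigma(T)\cup\{0\}$,
  \begin{equation}
    \label{eq:powers}
    T^j=V^*S^{2j-1}W,\qquad
    T(T-\lambda)^{-1}=V^*S(S^2-\lambda)^{-1}W.
  \end{equation}
\end{lem}

\begin{proof}
  Let $B^{1/2}A^{1/2}=US$ be the polar decomposition, and set
  $V=A^{1/2}$, $W=U^*B^{1/2}$.  Then $WV^*=U^*US=S$, and since
  $SU^*=A^{1/2}B^{1/2}$, also $V^*SW=AB$.

  If \eqref{eq:triple} holds, then $S=S^*=VW^*$, so $T=V^*VW^*W$.  The
  operators $T=V^*(SW)$ and $S^2=(SW)V^*$ have the same non-zero
  spectrum.  Finally $WT=S^2W$, which gives \eqref{eq:powers}.
\end{proof}

When $\sigma(T)\ge0$, the function $F(z)=T(T-z^2)^{-1}$ is analytic off
the real axis.  Its jump across the axis is measured by
\[
  \Delta_T(t,y):=\frac1{\pi i}\bigl(F(t+iy)-F(t-iy)\bigr),\qquad t,y>0.
\]

\begin{thm}
  \label{thm:main}
  Let $T\in L(\HH)$ with $r(T)\le1$, and let $c\ge0$.  The following
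  are equivalent:
  \begin{enumerate}
  \item $T=AB$ with $0\le A\le c$ and $0\le B\le c$;
  \item $\sigma(T)\ge0$, and for all $y>0$ and all Hilbert--Schmidt
    operators $X,Y:\ell^2\to\HH$,
    \[
      \int_0^\infty\|X^*\Delta_T(t,y)Y\|_1\,dt\le c\|X\|_2\|Y\|_2;
    \]
  \item $\|p(T)\|\le c[p]_{1/2}$ for all $n$ and all $p\in\Pi_n$.
  \end{enumerate}
  Consequently $\kappa(T)=\beta^{\cb}_{1/2}(T)$, and for $T\in\LL$ the
  infimum defining $\kappa(T)$ is attained.
\end{thm}

\begin{proof}
  (i)$\Rightarrow$(ii): Take $V$, $W$, $S$ from Lemma~\ref{lem:triple}.
  Then $\sigma(T)\ge0$.  Since
  $2s(s^2-z^2)^{-1}=(s-z)^{-1}+(s+z)^{-1}$, it follows from
  \eqref{eq:powers} that $\Delta_T(t,y)=V^*\phi_{t,y}(S)W$, where
  \[
    \phi_{t,y}(s)=\frac y\pi\left(\frac1{(s-t)^2+y^2}
      -\frac1{(s+t)^2+y^2}\right).
  \]
  For $s\ge0$ this kernel is non-negative and
  $\int_0^\infty\phi_{t,y}(s)\,dt\le1$.  Hence
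  \[
    \|X^*\Delta_T(t,y)Y\|_1\le
    \|\phi_{t,y}(S)^{1/2}VX\|_2\,\|\phi_{t,y}(S)^{1/2}WY\|_2 .
  \]
  By the Cauchy--Schwarz inequality and the spectral theorem, the
  integral of the right side is at most
  $\|VX\|_2\|WY\|_2\le c\|X\|_2\|Y\|_2$.

  (ii)$\Rightarrow$(iii): Let $p\in\Pi_n$ and $\rho>1$.  The function
  $g(z)=p(z^2)/z$ is an odd polynomial, while $F$ is even and analytic
  off $[-1,1]$.  Thus
  \[
    \int_0^\rho g(t)\otimes\Delta_T(t,y)\,dt
    =\frac1{2\pi i}\int_{-\rho}^{\rho}
    g(t)\otimes\bigl(F(t+iy)-F(t-iy)\bigr)\,dt.
  \]
  By Cauchy's theorem, the segment $[-\rho,\rho]$ can be replaced by
  the upper half of the circle $|z|=\rho$ in the term containing
  $F(t+iy)$, and by the lower half in the other term.  On this circle
  $-F(z)=\sum_{j\ge1}T^jz^{-2j}$.  So as $y\to0$, the integral
  converges in norm to
  \[
    -\frac1{2\pi i}\oint_{|z|=\rho}g(z)\otimes F(z)\,dz=p(T).
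  \]
  Now (ii) and \eqref{eq:trace} give
  $\|p(T)\|\le c\sup_{0<t\le\rho}\|g(t)\|$.  As $\rho\to1$, the
  supremum tends to $[p]_{1/2}$.

  (iii)$\Rightarrow$(i): The map $x^{-1/2}p\mapsto p(T)$, defined on the
  subspace $x^{-1/2}\Pi_1$ of $C[0,1]$, has completely bounded norm at
  most $c$.  Apply Theorem~\ref{thm:HPW} and put $S=\pi(x^{1/2})\ge0$.
  Then $\|V\|^2,\|W\|^2\le c$ and
  \begin{equation}
    \label{eq:moments}
    T^j=V^*S^{2j-1}W,\qquad j\ge1.
  \end{equation}

  Let $\KK_1$ be the closed span of the spaces $S^{2j-1}W\HH$,
  $j\ge1$.  It is invariant for $S^2$, so its orthogonal projection
  $P_1$ commutes with $S^2$, and hence with $S$.  Replacing $\KK$, $S$,
  $V$, $W$ by $\KK_1$, $S|_{\KK_1}$, $P_1V$, $P_1W$ preserves
  \eqref{eq:moments} and the norm bounds.  Having done so, repeat the
  procedure with the closed span $\KK_2\subseteq\KK_1$ of the spaces
  $S^{2j-1}V\HH$ and its projection $P_2$.  The spaces
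  $S^{2j-1}P_2W\HH=P_2S^{2j-1}W\HH$ have dense span in $\KK_2$.  It can
  therefore be assumed that both families have dense span in $\KK$.

  By \eqref{eq:moments}, the identity $T^iT^j=T^{i+j}$ reads
  \[
    \ip{(WV^*-S)S^{2j-1}Wh}{S^{2i-1}Vh'}=0,\qquad
    h,h'\in\HH,\quad i,j\ge1.
  \]
  Hence $WV^*=S$.  Since $T=V^*SW$, Lemma~\ref{lem:triple} gives (i)
  with $A=V^*V$ and $B=W^*W$.
\end{proof}

\begin{cor}
  \label{cor:contractions}
  An operator $T\in L(\HH)$ is the product of two positive contractions
  if and only if $\|p(T)\|\le[p]_{1/2}$ for all $n$ and all
  $p\in\Pi_n$.  The set of these products is closed in the strong
  operator topology.
\end{cor}

\begin{proof}
  Either condition implies $\|T\|\le1$, so Theorem~\ref{thm:main}
  applies.  The map $T\mapsto p(T)$ is strongly continuous on the unit
  ball.
\end{proof}

After scaling, the theorem also shows that for any bounded direct sum,
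\begin{equation}
  \label{eq:sums}
  \kappa\Bigl(\bigoplus_kT_k\Bigr)=\sup_k\kappa(T_k).
\end{equation}

\begin{Example}
  Let $T=\left(\begin{smallmatrix}a&R\\0&b\end{smallmatrix}\right)$,
  where $a,b\in I$ are distinct and $R$ is an operator, and write
  $T=aQ_1+bQ_2$ with complementary idempotents $Q_1,Q_2$.  Then
  $\kappa(T)$ is the supremum of
  $\|\sqrt a\,G_1\otimes Q_1+\sqrt b\,G_2\otimes Q_2\|$ over
  contractive matrices $G_1,G_2$.  By convexity these can be taken
  unitary, and then one can take $G_1=1$ and $G_2$ diagonal.  So
  $\kappa(T)\le1$ if and only if
  \[
    \begin{pmatrix}
      \sqrt a&\frac{\sqrt a-z\sqrt b}{a-b}R\\0&z\sqrt b
    \end{pmatrix}
  \]
  is a contraction whenever $|z|=1$, that is, its corner has norm at
  most $\sqrt{(1-a)(1-b)}$.  The worst case is $z=-1$, which gives the
  condition $\|R\|\le|\sqrt a-\sqrt b|\sqrt{(1-a)(1-b)}$ of Li and
  Tsai~\cite{LT}.
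\end{Example}

\section{The functional calculus for $\LL$}
\label{sec:calculus}

If $\beta_{1/2}(T)<\infty$, the homomorphism of
Lemma~\ref{lem:measures} extends to a unital one on
$\C+\mathcal B_{1/2}$.  This algebra consists of the Borel functions on
$[0,1]$ for which $|f(x)-f(0)|/\sqrt x$ is bounded.  It contains all
H\"older functions of order $1/2$, so $T$ is generalized scalar and
$\sigma(T)\subseteq[0,1]$.  For operators in $\LL$, this removes all
smoothness from \cite[Theorem~5.4]{CDMM}, apart from half a derivative
at the origin.

\begin{thm}
  \label{thm:calculus}
  Let $T\in\LL$ with $r(T)\le1$.  Then $T$ has a functional calculus on
  $\C+\mathcal B_{1/2}$, and
  \[
    \|f(T)-f(0)\|\le\kappa(T)\sup_{x\in\sigma(T)\setminus\{0\}}
    \frac{|f(x)-f(0)|}{\sqrt x}.
  \]
\end{thm}

\begin{proof}
  Use Lemma~\ref{lem:triple} with $c=\kappa(T)$, and let $E$ be the
  spectral measure of $S^2$.  By \eqref{eq:powers} and uniqueness,
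  $\mu_{h,h'}$ is the restriction of $\ip{E(\cdot)Wh}{Vh'}$ to $I$.
  Therefore
  \begin{equation}
    \label{eq:formula}
    f(T)=V^*(x^{-1/2}f)(S^2)W,\qquad f\in\mathcal B_{1/2},
  \end{equation}
  and the estimate follows.
\end{proof}

\begin{rem}
  A spectral measure with a singularity at $0$ is familiar from the
  theory of non-negative operators on Kre\u{\i}n spaces~\cite{La}.
  That theory applies to
  $\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$, whose
  square is $T\oplus T^*$, and offers another approach to this half of
  the characterization.
\end{rem}

\begin{Example}
  \label{ex:projections}
  The estimate in Theorem~\ref{thm:calculus} cannot be improved, even
  for products of two orthogonal projections.  For $x\in I$, let
  \[
    T_x=\begin{pmatrix}1&0\\0&0\end{pmatrix}
    \begin{pmatrix}x&\sqrt{x(1-x)}\\\sqrt{x(1-x)}&1-x\end{pmatrix}.
  \]
  Then $T_x^2=xT_x$ and $\|T_x\|=\sqrt x$.  So the direct sum $T$ of
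  the $T_x$ over rational $x\in I$ satisfies $\|p(T)\|=[p]_{1/2}$ for
  every $p\in\Pi_1$.
\end{Example}

In \cite[Proposition~7.5]{CDMM}, a square root is constructed for those
$T\in\LL$ which are quasi-affine to a positive operator, and
\cite[Proposition~4.14]{CDMM} gives sufficient conditions for a square
root to exist in $\LL$.  Both results can now be completed.

\begin{prop}
  Let $T\in L(\HH)$ with $r(T)\le1$, and let $N\ge2$.
  \begin{enumerate}
  \item If $T\in\LL$, then $T$ has a square root with non-negative
    spectrum.
  \item There exists $R\in\LL$ with $R^N=T$ if and only if
    $\beta^{\cb}_{1/(2N)}(T)<\infty$.  In this case $R$ is unique.
  \end{enumerate}
\end{prop}

\begin{proof}
  (i): The functions $\sqrt x$ and $(\sqrt x-\lambda)^{-1}$,
  $\lambda\notin[0,1]$, belong to $\C+\mathcal B_{1/2}$.

  (ii): Put $\alpha=1/(2N)$, so that $[f(x^N)]_{1/2}=[f]_\alpha$ for
  every $f$.  If $R\in\LL$ and $R^N=T$, Theorem~\ref{thm:main} gives
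  $\beta_\alpha^{\cb}(T)\le\kappa(R)$.  Since
  $x^{1/N}\in x^\alpha C_0(I)$, there are $p_i\in\Pi_1$ with
  $[p_i-x^{1/N}]_\alpha\to0$.  Then $[p_i(x^N)-x]_{1/2}\to0$, so
  $R=\lim p_i(T)$ is determined by $T$.

  Conversely, let $c=\beta^{\cb}_\alpha(T)<\infty$, and define
  $R=(x^{1/N})(T)$ by Lemma~\ref{lem:measures}.  Then $R^N=T$.  By
  continuity, $\|f(T)\|\le c[f]_\alpha$ for all matrix functions with
  entries in $x^\alpha C_0(I)$.  Taking $f(x)=q(x^{1/N})$ with
  $q\in\Pi_n$ gives $\|q(R)\|\le c[q]_{1/2}$.  Hence $R\in\LL$.
\end{proof}

\section{$\LL$ and scalar conditions}
\label{sec:scalar}

The examples in this and the following sections come from one
construction.  It is a variant of the standard device of placing a
linear map in the corner of a triangular homomorphism.

Let $u:\ell_n^\infty\to L(\EE)$, $u(g)=\sum_jg_ju_j$, and factor
$u_j=a_jb_j$ through a Hilbert space $\KK_j$.  Put
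$\KK=\bigoplus_j\KK_j$, let $a:\KK\to\EE$ be the row with entries
$a_j$, and let $b:\EE\to\KK$ be the column with entries $b_j$.  Suppose
that $\|a\|,\|b\|\le M$.  Choose distinct points $x_1,\dots,x_n\in I$,
let $C=\bigoplus_jx_j1_{\KK_j}$, and define
\begin{equation}
  \label{eq:block}
  T=\begin{pmatrix}
    0&aC^{3/4}&aC^{1/2}b\\0&C&C^{3/4}b\\0&0&0
  \end{pmatrix}
  \quad\text{on }\EE\oplus\KK\oplus\EE.
\end{equation}

\begin{lem}
  \label{lem:block}
  The operator \eqref{eq:block} is similar to $C\oplus0$.  For
  $f\in\mathcal B_{1/2}$, the upper right entry of $f(T)$ is
  $\sum_jx_j^{-1/2}f(x_j)u_j$, and
  \begin{equation}
    \label{eq:three}
    \|f(T)\|\le\max_j|f(x_j)|+2M\max_j\frac{|f(x_j)|}{x_j^{1/4}}
    +\|u\|\max_j\frac{|f(x_j)|}{x_j^{1/2}}.
  \end{equation}
  If $x_j\le\delta^4$ for all $j$, then
  \[
    \beta_{1/2}(T)\le\|u\|+2M\delta+\delta^2,\qquad
    \|u\|_{\cb}\le\kappa(T)\le\|u\|_{\cb}+2M\delta+\delta^2.
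  \]
\end{lem}

\begin{proof}
  Let $J$ be the column with entries $aC^{-1/4},1,0$, and $J'$ the row
  with entries $0,1,C^{-1/4}b$.  Then $J'J=1$ and $T=JCJ'$.  So $T$ is
  similar to $C\oplus0$, and $f(T)=Jf(C)J'$.  This holds first for
  $f\in\Pi_1$, and then in general by the uniqueness in
  Lemma~\ref{lem:measures}.  The four non-zero entries of $f(T)$ are
  $f(C)$, $aC^{-1/4}f(C)$, $C^{-1/4}f(C)b$ and $aC^{-1/2}f(C)b$, which
  gives the formula for the corner and \eqref{eq:three}.  For matrix
  functions the same estimate holds with $\|u\|_{\cb}$ in place of
  $\|u\|$.  The two upper bounds follow, using Theorem~\ref{thm:main}.

  Given contractive matrices $G_1,\dots,G_n$, there is a continuous,
  contractive matrix function $g$ with compact support in $I$ and
  $g(x_j)=G_j$.  It is a uniform limit of functions $x^{-1/2}p$, and
  the corners of the operators $p(T)$ converge to
  $\sum_jG_j\otimes u_j$.  Hence $\|u\|_{\cb}\le\kappa(T)$.
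\end{proof}

\begin{Example}
  \label{ex:weyl}
  Fix integers $k,m\ge1$.  Let $U_1,\dots,U_{m^2}$ be an orthogonal
  basis of $M_m$ consisting of unitaries, such as the Weyl matrices.
  Take $\EE=\KK_j=\C^m$, $a_j=k^{1/2}m^{-1}U_j$ and
  $b_j=k^{1/2}m^{-1}1$.  For unit vectors $h,h'$, Parseval's identity
  gives $\sum_j|\ip{U_jh}{h'}|^2=m$.  So by \eqref{eq:u}, with
  $X=Y=m^{-1/2}1$ in the second formula,
  \[
    M=k^{1/2},\qquad\|u\|\le km^{-1/2},\qquad
    \kappa(T)\ge\|u\|_{\cb}\ge k.
  \]
  If all $x_j\le k^{-4}$, then \eqref{eq:three} also gives
  $\|T\|\le4/k$.
\end{Example}

\begin{Def}
  A \emph{weight} is a continuous function $w:I\to(0,\infty)$ for which
  $x/w(x)$ is bounded.  An operator $T$ is \emph{$w$-bounded} if there
  is a constant $c$ with $\|p(T)\|\le c\sup_I|p|/w$ for all
  $p\in\Pi_1$.
\end{Def}

\begin{thm}
  \label{thm:weights}
  If $r(T)\le1$, then
  $\beta_{1/2}(T)\le\kappa(T)\le\beta_{1/4}(T)^2$.  Furthermore, for
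  any weight $w$,
  \begin{enumerate}
  \item every $T\in\LL$ with $r(T)\le1$ is $w$-bounded if and only if
    $\sup_Ix^{-1/2}w(x)<\infty$;
  \item every $w$-bounded operator is in $\LL$ if and only if
    $\inf_Ix^{-1/4}w(x)>0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The first inequality is contained in Theorem~\ref{thm:main}.  The
  second uses the classical averaging over signs.  Suppose that
  $c=\beta_{1/4}(T)<\infty$.  For a finite Borel partition
  $\{\omega_j\}$ of $I$, let $R_j=(x^{1/4}1_{\omega_j})(T)$.  Then
  $\|\sum_j\pm R_j\|\le c$ for every choice of signs, and averaging
  gives $\sum_jR_jR_j^*\le c^2$ and $\sum_jR_j^*R_j\le c^2$.  Hence for
  any matrices $G_j$,
  \[
    \Bigl\|\sum_jG_j\otimes(x^{1/2}1_{\omega_j})(T)\Bigr\|
    =\Bigl\|\sum_j(1\otimes R_j)(G_j\otimes1)(1\otimes R_j)\Bigr\|
    \le c^2\max_j\|G_j\|.
  \]
  For $p\in\Pi_n$, the function $x^{-1/2}p$ is a uniform limit of step
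  functions $\sum_jG_j1_{\omega_j}$.  So $\|p(T)\|\le c^2[p]_{1/2}$ by
  Lemma~\ref{lem:measures}, and $\kappa(T)\le c^2$.  The two
  inequalities give the ``if'' parts of (i) and (ii).

  (i): Suppose that the operator of Example~\ref{ex:projections} is
  $w$-bounded with constant $c$.  Given $x_0\in I$, choose $f$
  continuous with compact support in $I$, $0\le f\le w$ and
  $f(x_0)=w(x_0)$.  If $q_i$ are polynomials converging uniformly to
  $f/x$, then $\sup_I|xq_i|/w\to1$, because $x/w$ is bounded.  Testing
  on $p=xq_i$ gives $w(x_0)\le c\sqrt{x_0}$.

  (ii): Suppose that the infimum is $0$.  As $w$ is continuous and
  positive, for each $k\ge1$ there is a non-degenerate interval
  $[s_k,t_k]\subseteq(0,k^{-4}]$ on which $w(x)\le x^{1/4}/k$.  Choose
  $m$ with $m^{-1/2}\le s_k^{1/4}$, and let $T_k$ be the matrix of
  Example~\ref{ex:weyl} formed with $m^2$ points of this interval.  If
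  $|p|\le w$ at these points, the three terms in \eqref{eq:three} are
  at most $1$, $2$ and $1$.  So $T=\bigoplus_kT_k$ satisfies
  \begin{equation}
    \label{eq:four}
    \|p(T)\|\le4\sup_{x\in\sigma(T)\setminus\{0\}}\frac{|p(x)|}{w(x)},
    \qquad p\in\Pi_1.
  \end{equation}
  It is compact, since $\|T_k\|\le4/k$.  Finally, $\kappa(T_k)\ge k$,
  so $T\notin\LL$ by \eqref{eq:sums}.
\end{proof}

Thus no weight gives a scalar characterization of $\LL$.  The next
result excludes every other condition on the norms of scalar functions
of $T$, even in combination with quasi-similarity.

\begin{thm}
  \label{thm:twins}
  There are compact generalized scalar operators $T'\in\LL$ and
  $T''\notin\LL$, quasi-similar to the same positive operator and with
  spectra in $[0,1]$, such that $\|f(T')\|=\|f(T'')\|$ for all
  $f\in C^1[0,1]$.
\end{thm}

\begin{proof}
  Let $T\notin\LL$ be the operator just constructed, with
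  $w(x)=\sqrt x$, and let $\Lambda=\sigma(T)\setminus\{0\}$.  Each
  $T_k$ is similar to a positive matrix $C_k$.  Normalizing the
  similarities and their inverses shows that $T$ is quasi-similar to
  the compact positive operator $C_0=\bigoplus_{k\ge1}C_k$.  Define
  \[
    G=\bigoplus_{x\in\Lambda}G_x,\qquad
    G_x=\begin{pmatrix}x&9\sqrt x\\0&0\end{pmatrix}
    =\begin{pmatrix}1&0\\0&0\end{pmatrix}
    \begin{pmatrix}x&9\sqrt x\\9\sqrt x&81\end{pmatrix}.
  \]
  Then $G$ is compact, lies in $\LL$, and is likewise quasi-similar to
  a positive operator.  Put $T'=G\oplus C_0\in\LL$ and $T''=G\oplus T$.
  By \eqref{eq:sums}, $T''\notin\LL$.  Both operators have
  $\beta_{1/2}<\infty$, so both are generalized scalar with spectrum in
  $[0,1]$.

  Let $p$ be any scalar polynomial, $d_x=|p(x)-p(0)|/\sqrt x$, and
  $d=\sup_\Lambda d_x$.  The norm of the triangular matrix $p(G_x)$ is
  unchanged when its entries are replaced by their moduli.  Testing the
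  resulting matrix on $(1,1)/\sqrt2$ gives
  \[
    \|p(G_x)\|\ge\tfrac12\bigl(|p(x)|+|p(0)|+9d_x\bigr)\ge|p(0)|+4d_x.
  \]
  On the other hand, $\|p(C_0)\|\le|p(0)|+d$, and
  $\|p(T)\|\le|p(0)|+4d$ by \eqref{eq:four}.  Hence
  $\|p(T')\|=\|p(G)\|=\|p(T'')\|$.  The equality extends to $C^1[0,1]$
  by continuity.
\end{proof}

\section{$\LL$ and finite multiplicity}
\label{sec:mult}

\begin{Def}
  An operator $T$ has \emph{multiplicity at most $m$} if there are
  $h_1,\dots,h_m\in\HH$ such that $\ran T$ is contained in the closed
  span of $\{T^jh_l:j\ge0,\ 1\le l\le m\}$.
\end{Def}

Cyclic operators have multiplicity at most $1$.  In general, no
restriction is placed on the dimension of $\ker T$.

Below, $\zeta$ and $\zeta'$ are independent standard complex Gaussian
vectors, normalized by $\mathbb E|\zeta_j|^2=1$.  In dimension $m$, the
expectation of $\|\zeta\|$ is
$\gamma_m:=\Gamma(m+\frac12)/\Gamma(m)$, and $\gamma_m^2/m\to1$.  Set
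\[
  c_m:=\frac m{\gamma_1\gamma_m}
  =\frac{2\,m!}{\sqrt\pi\,\Gamma(m+\frac12)},
\]
so that $c_1=4/\pi$ and $c_m\sim2\sqrt{m/\pi}$.  Averaging over two
independent random vectors is the method of \cite{Ts}, and goes back to
the little Grothendieck theorem \cite[Section~5]{Pi12}.

\begin{lem}
  \label{lem:gauss}
  If $D\in M_n$ has rank at most $m$, then
  $\|D\|_1\le c_m\,\mathbb E|\ip{D\zeta}{\zeta'}|$.
\end{lem}

\begin{proof}
  Let $s_1,\dots,s_m$ be the non-zero singular values of $D$, padded
  with zeros.  Integrating first in $\zeta'$ and using unitary
  invariance,
  \[
    \mathbb E|\ip{D\zeta}{\zeta'}|=\gamma_1\mathbb E\|D\zeta\|
    =\gamma_1\mathbb E\Bigl(\sum_{l=1}^ms_l^2|\zeta_l|^2\Bigr)^{1/2}.
  \]
  The right side is a convex symmetric function of $(s_1,\dots,s_m)$.
  It therefore does not increase when each $s_l$ is replaced by the
  mean $\|D\|_1/m$, and it then equals $\gamma_1\gamma_m\|D\|_1/m$.
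\end{proof}

\begin{thm}
  \label{thm:mult}
  Let $T$ have multiplicity at most $m$, with $r(T)\le1$.  The
  following are equivalent:
  \begin{enumerate}
  \item $T\in\LL$;
  \item $\sigma(T)\ge0$, and there is a constant $c$ such that
    \[
      \int_0^\infty|\ip{\Delta_T(t,y)h}{h'}|\,dt\le c\|h\|\|h'\|,
      \qquad y>0,\quad h,h'\in\HH;
    \]
  \item $\beta_{1/2}(T)<\infty$.
  \end{enumerate}
  Moreover $\kappa(T)\le c_m\beta_{1/2}(T)$, and for every $m$ the
  constant $c_m$ is the best possible.
\end{thm}

\begin{proof}
  (i)$\Rightarrow$(ii): Take $X$ and $Y$ of rank one in
  Theorem~\ref{thm:main}.

  (ii)$\Rightarrow$(iii): This is the case $n=1$ of the corresponding
  argument in the proof of Theorem~\ref{thm:main}.

  (iii)$\Rightarrow$(i): Let $c=\beta_{1/2}(T)$, and fix
  $\xi,\eta\in\HH^n$.  Choose a finite positive measure $\nu$ on $I$
  with respect to which all the $\mu_{\xi_j,\eta_i}$ and
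  $\mu_{h_l,\eta_i}$ are absolutely continuous.  Their densities form
  an $n\times n$ matrix $D(x)=(D_{ij}(x))$ and an $n\times m$ matrix
  $H(x)=(H_{il}(x))$, respectively.  By hypothesis, there are
  $m\times n$ matrix polynomials $q^{(s)}$ with
  \[
    \lim_{s\to\infty}\sum_lq^{(s)}_{lj}(T)h_l=T\xi_j,\qquad 1\le j\le n.
  \]
  By Lemma~\ref{lem:measures}, $H(x)q^{(s)}(x)\to xD(x)$ in $L^1(\nu)$,
  and so almost everywhere along a subsequence.  Since $x>0$ on $I$, it
  follows that $\rank D(x)\le m$ almost everywhere.

  For $h=\sum_j\zeta_j\xi_j$ and $h'=\sum_i\zeta_i'\eta_i$, the measure
  $\mu_{h,h'}$ has density $\ip{D(x)\zeta}{\zeta'}$.  By
  Lemma~\ref{lem:gauss},
  \[
    \int_I\|D\|_1\,d\nu\le c_m\mathbb E\|\mu_{h,h'}\|
    \le c_mc\,\mathbb E\|h\|\,\mathbb E\|h'\|\le c_mc\|\xi\|\|\eta\|.
  \]
  Therefore, for $p\in\Pi_n$,
  \[
    |\ip{p(T)\xi}{\eta}|
    =\Bigl|\int_Ix^{-1/2}\tr\bigl(p(x)^tD(x)\bigr)\,d\nu\Bigr|
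    \le c_mc\,[p]_{1/2}\|\xi\|\|\eta\|,
  \]
  and $\kappa(T)\le c_mc$ by Theorem~\ref{thm:main}.

  It remains to show that $c_m$ cannot be lowered.  Let $N\ge m$, and
  let $V,W:\C^m\to\C^N$ be independent, uniformly distributed
  isometries.  Let $P:\C^N\to\C^m$ be the coordinate projection.  For a
  unit vector $h$, the vector $W^*h$ has the distribution of
  $P\zeta/\|\zeta\|$, with $\zeta$ Gaussian in $\C^N$.  As $\|\zeta\|$
  and $\zeta/\|\zeta\|$ are independent, for all unit vectors $h,h'$,
  \[
    \mathbb E|\ip{VW^*h}{h'}|
    =\gamma_N^{-2}\,\mathbb E|\ip{P\zeta}{P\zeta'}|
    =\gamma_1\gamma_m\gamma_N^{-2}.
  \]
  Divide the compact space of pairs $(V,W)$ into finitely many Borel
  sets, on each of which $VW^*$ varies by at most $\epsilon$ in norm.
  Let $t_j$ be the probability of the $j$th set and $(V_j,W_j)$ a point
  of it.  Put $a_j=t_j^{1/2}V_j$ and $b_j=t_j^{1/2}W_j^*$, so that one
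  can take $M=1$.  By \eqref{eq:u}, with $X=Y=N^{-1/2}1$,
  \[
    \|u\|\le\gamma_1\gamma_m\gamma_N^{-2}+\epsilon,\qquad
    \|u\|_{\cb}\ge m/N.
  \]
  Each $\KK_j$ has dimension $m$ and the $x_j$ are distinct, so the
  matrix \eqref{eq:block} has multiplicity at most $m$.  By
  Lemma~\ref{lem:block},
  \[
    \frac{\kappa(T)}{\beta_{1/2}(T)}\ge
    \frac{m/N}{\gamma_1\gamma_m\gamma_N^{-2}+\epsilon+2\delta+\delta^2}.
  \]
  Letting $\epsilon,\delta\to0$ and then $N\to\infty$ gives $c_m$.
\end{proof}

\begin{rem}
  If $u:\ell_n^\infty\to L(\HH)$ has $\rank u_j\le m$ for all $j$, then
  Lemma~\ref{lem:gauss} and \eqref{eq:u} give, for
  $X,Y\in L(\C^d,\HH)$,
  \begin{equation}
    \label{eq:rank}
    \sum_j\|X^*u_jY\|_1\le c_m\mathbb E\sum_j|\ip{u_jY\zeta}{X\zeta'}|
    \le c_m\|u\|\|X\|_2\|Y\|_2.
  \end{equation}
  Thus $\|u\|_{\cb}\le c_m\|u\|$, and the maps in the last proof show
  that this is sharp.  Tselishchev~\cite[Section~2]{Ts} noted that
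  Gaussian variables improve his constant $2$ for $m=1$, and that some
  constant exists for each $m$.  He asked for the best constant when
  $m=1$, and for the growth of the best constant in $m$.  The formula
  for $c_m$ answers both questions.
\end{rem}

\section{$\LL$ and von Neumann algebras}
\label{sec:vN}

A product $T$ of two orthogonal projections has a canonical
factorization, by the projections onto the closures of $\ran T$ and
$\ran T^*$; see~\cite{CM}.  By contrast, the factors in
Theorem~\ref{thm:main} come from an existence theorem.  This section
shows that no canonical choice is available.

A von Neumann algebra $\M\subseteq L(\EE)$ is \emph{injective} if there
is a conditional expectation of $L(\EE)$ onto $\M$.  The
\emph{decomposable norm} $\|u\|_{\mathrm{dec}}$ of
$u:\ell_n^\infty\to\M$ is the infimum of
$\max\{\|\psi_1\|,\|\psi_2\|\}$ over the maps
$\psi_1,\psi_2:\ell^\infty_n\to\M$ for which
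\[
  g\mapsto\begin{pmatrix}\psi_1(g)&u(g)\\u(\bar g)^*&\psi_2(g)\end{pmatrix}
\]
is completely positive.  Two known results are needed.  By a theorem of
Haagerup \cite[Theorem~2.1]{Ha}, if $\M$ is not injective, then
$\|u\|_{\mathrm{dec}}/\|u\|_{\cb}$ is unbounded as $n$ and $u$ vary.
By a theorem of Sebesty\'en (\cite{Se}, \cite[Theorem~2.1]{CDMM}), if
$TT^*\le\lambda AT^*$ for some $\lambda\ge0$, then $T=AB$ for some
$B\ge0$.

\begin{thm}
  \label{thm:vN}
  Let $\M\subseteq L(\EE)$ be a von Neumann algebra, and let
  $\M_\infty=\M\,\overline{\otimes}\,L(\ell^2)$.  The following are
  equivalent:
  \begin{enumerate}
  \item $\M$ is injective;
  \item Every $T\in\M_\infty\cap\LL$ is the product of two positive
    elements of $\M_\infty$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (i)$\Rightarrow$(ii): The algebra $\M_\infty$ is also injective.  Let
  $\Psi$ be a conditional expectation onto it.  If $T=AB\in\M_\infty$
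  with $A,B\ge0$, then $TT^*\le\|B\|AT^*$, and applying $\Psi$ gives
  $TT^*\le\|B\|\Psi(A)T^*$.  So $T=\Psi(A)B'$ for some $B'\ge0$.
  Applying $\Psi$ again, $T=\Psi(A)\Psi(B')$.

  (ii)$\Rightarrow$(i): Suppose that $\M$ is not injective.  For each
  $k$, choose $u^{(k)}:\ell^\infty_{n_k}\to\M$ with
  $\|u^{(k)}\|_{\cb}\le1$ and $\|u^{(k)}\|_{\mathrm{dec}}\ge k$.  Form
  $T_k$ as in \eqref{eq:block}, with $\KK_j=\EE$, $a_j=u_j^{(k)}$,
  $b_j=1$, and with the points $x_j$ so small that $\kappa(T_k)\le2$.
  Each $T_k$ is a finite matrix over $\M$.  Hence
  $T=\bigoplus_kT_k\in\M_\infty$, and $\beta^{\cb}_{1/2}(T)\le2$, so
  that $T\in\LL$.

  Assume that $T=AB$ with $A,B\in\M_\infty$ and $0\le A,B\le c$.  Then
  the operators $V$, $W$, $S$ of Lemma~\ref{lem:triple} lie in
  $\M_\infty$.  Fix $k$, and let $E_j\in\M_\infty$ be the spectral
  projection of $S^2$ for the point $x_j$ used in $T_k$.  Let
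  $\iota,\iota':\EE\to\EE\otimes\ell^2$ be the inclusions of the first
  and last coordinates of the block $T_k$.  By the uniqueness in
  Lemma~\ref{lem:measures}, the functional calculus respects direct
  sums, and \eqref{eq:formula} holds for this choice of $V$, $W$, $S$.
  Taking $f=x^{1/2}1_{\{x_j\}}$ there and in Lemma~\ref{lem:block}
  gives
  \[
    u_j^{(k)}=\iota^*V^*E_jW\iota'.
  \]
  Let $Z=\begin{pmatrix}V\iota&W\iota'\end{pmatrix}$.  The map
  $g\mapsto Z^*(\sum_jg_jE_j)Z$ is completely positive with values in
  $M_2(\M)$.  Its upper right entry is $u^{(k)}$, and its diagonal
  entries have norm at most $c$.  Thus
  $k\le\|u^{(k)}\|_{\mathrm{dec}}\le c$ for all $k$, which is
  impossible.
\end{proof}

\begin{cor}
  On a separable infinite dimensional space, there exists $T\in\LL$
  which is not the product of two positive elements of the von Neumann
  algebra that it generates.  Consequently, no rule assigning positive
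  factors $(A,B)$ to each $T\in\LL$ commutes with unitary conjugation.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{thm:vN} to the group von Neumann algebra of the
  free group on two generators, which is not injective.  The factors
  given by such a rule would commute with every unitary commuting with
  $T$, and so would lie in the von Neumann algebra generated by $T$.
\end{proof}

\begin{rem}
  If $\M$ is properly infinite, it is unitarily equivalent to
  $\M_\infty$, and the theorem holds with $\M$ in place of $\M_\infty$.
  Whether this is so for every finite $\M$ is not decided here.
\end{rem}

\section{Compact operators}

For compact operators, the conditions of Theorems~\ref{thm:main}
and~\ref{thm:mult} become conditions on the Riesz projections.

\begin{prop}
  \label{prop:compact}
  Let $T$ be compact with $\sigma(T)\ge0$.  Let $\lambda_j$ be its
  distinct non-zero eigenvalues and $Q_j$ the corresponding Riesz
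  projections.  The following are equivalent:
  \begin{enumerate}
  \item $T\in\LL$;
  \item $T=\sum_j\lambda_jQ_j$ in the weak operator topology, and there
    is a constant $c$ such that for all $d$ and all
    $X,Y\in L(\C^d,\HH)$,
    \[
      \sum_j\lambda_j^{1/2}\|X^*Q_jY\|_1\le c\|X\|_2\|Y\|_2.
    \]
  \end{enumerate}
  If $\sup_j\rank Q_j<\infty$, these are also equivalent to
  \begin{enumerate}[resume]
  \item $T=\sum_j\lambda_jQ_j$ in the weak operator topology, and there
    is a constant $c$ such that
    $\sum_j\lambda_j^{1/2}|\ip{Q_jh}{h'}|\le c\|h\|\|h'\|$ for all
    $h,h'\in\HH$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Assume that $r(T)\le1$.

  (i)$\Rightarrow$(ii): In the notation of Lemma~\ref{lem:triple},
  $S=\sum_j\lambda_j^{1/2}E_j$ with mutually orthogonal projections
  $E_j$.  Since
  $(T-\lambda)^{-1}=\lambda^{-1}(T(T-\lambda)^{-1}-1)$, taking residues
  in \eqref{eq:powers} gives $\lambda_j^{1/2}Q_j=V^*E_jW$.  Hence
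  $T=V^*SW=\sum_j\lambda_jQ_j$, and the sum in (ii) is at most
  $\sum_j\|E_jVX\|_2\|E_jWY\|_2\le\|VX\|_2\|WY\|_2$.

  (ii)$\Rightarrow$(i): The $Q_j$ are mutually annihilating
  idempotents, so $p(T)=\sum_jp(\lambda_j)\otimes Q_j$ weakly for
  $p\in\Pi_n$.  By \eqref{eq:trace}, $\|p(T)\|\le c[p]_{1/2}$, and
  Theorem~\ref{thm:main} applies.

  Condition (iii) is the case $d=1$ of (ii).  When the ranks are
  bounded it implies (ii), by \eqref{eq:rank} applied to finitely many
  of the operators $u_j=\lambda_j^{1/2}Q_j$ at a time.
\end{proof}

\begin{Example}
  The bound on the ranks cannot be replaced by any growth condition.
  Let $\lambda_j\in I$ be distinct and tend to $0$, and let $(m_j)$ be
  any unbounded sequence of positive integers.  For $k=1,2,\dots$,
  select $k^4$ indices not used before, with $m_j\ge k^2$ and
  $\lambda_j\le k^{-4}$.  Let $T_k$ be the matrix of
  Example~\ref{ex:weyl} formed with $m=k^2$ and these points.  Then
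  $\beta_{1/2}(T_k)\le4$ and $\kappa(T_k)\ge k$.  Add to
  $\bigoplus_kT_k$ a positive diagonal direct summand so that
  $\rank Q_j=m_j$ for every $j$.  The resulting compact operator
  satisfies (iii), since the sum there is $\|\mu_{h,h'}\|$, but it is
  not in $\LL$.
\end{Example}

\begin{Example}
  It is left open in \cite[Section~9]{CDMM} whether a compact operator
  with positive, semisimple eigenvalues must be in $\LL$ when its
  eigenspaces form a basic system.  Let $\epsilon_j=2^{-j}$ and
  \[
    T=\bigoplus_{j\ge1}
    \begin{pmatrix}2\epsilon_j^4&\epsilon_j\\0&\epsilon_j^4\end{pmatrix}.
  \]
  This operator is injective and trace class, its eigenvalues are
  simple, and its eigenspaces form a basic system.  The Riesz
  projection $Q$ for $\lambda=\epsilon_j^4$ satisfies
  $\lambda^{1/2}\|Q\|\ge\epsilon_j^{-1}$.  So $T\notin\LL$ by
  Proposition~\ref{prop:compact}.

  Here the quasi-nilpotent part is $\{0\}$ and the square roots of the
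  eigenvalues are summable.  Thus the sufficient condition
  $\sum_j\lambda_j^{1/2}<\infty$ of \cite[Proposition~9.4]{CDMM} needs
  a further hypothesis on the projections.  By
  Proposition~\ref{prop:compact}, it is enough that
  $T=\sum_j\lambda_jQ_j$ and $\sum_j\lambda_j^{1/2}\|Q_j\|<\infty$.
\end{Example}

\end{document}
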